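\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cdim}{Cdim}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm b}_{\mathrm f}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\e}{^{\mathrm e}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[Dualizing complexes over PI algebras and their deformations]
{Rigid dualizing complexes over noetherian PI algebras and their filtered deformations}
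\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yekutieli and Zhang proved that a filtered algebra $A$ has an Auslander rigid dualizing complex if $\gr A$ is finite over an affine center. We prove this whenever $\gr A$ is an affine noetherian PI algebra. In particular, every affine noetherian PI algebra has an Auslander rigid dualizing complex, and its canonical dimension is the Gelfand--Kirillov dimension. These algebras need not have a noetherian connected filtration, so Van den Bergh's existence theorem does not apply. We replace it by a necessary and sufficient criterion that can be checked one module at a time.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field, $\otimes=\otimes_k$, and $A\e=A\otimes A\op$. An \emph{affine} algebra and a \emph{finite} module are finitely generated ones. Noetherian means noetherian on both sides. We call $A$ \emph{doubly noetherian} if $A$ and $A\e$ are noetherian. We write $\D(A)$ for the derived category of left modules, and $\Dbf(A)$ for the subcategory of complexes with bounded, finite cohomology.

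A \emph{dualizing complex} over a noetherian algebra $A$ is a complex $R\in\D^{\mathrm b}(A\e)$ that has finite cohomology modules and finite injective dimension on both sides, and for which $A\to\RHom_A(R,R)$ and $A\to\RHom_{A\op}(R,R)$ are isomorphisms. It induces a duality between $\Dbf(A)$ and $\Dbf(A\op)$ \cite[Proposition 1.3]{YZ99}. It is \emph{rigid} if
\[ R\cong\RHom_{A\e}(A,R\otimes R)\quad\text{in }\D(A\e), \]
where $\RHom$ uses the outer bimodule structure and retains the inner one. A rigid dualizing complex is unique up to isomorphism \cite[Proposition 8.2]{VdB}, and is denoted by $R_A$.

The \emph{canonical dimension} of a finite module $M$ is
\[ \Cdim M=\sup\{i:\Ext^{-i}(M,R_A)\ne0\}. \]
The complex $R_A$ is \emph{Auslander} if every submodule of $\Ext^{-i}(M,R_A)$ has $\Cdim\le i$, for all $i$ and all finite left or right modules $M$. In that case $\Cdim$ is exact: its value on an extension is the maximum of its values on the two ends \cite[\S2]{YZ99}.

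\subsection*{Previous results}
The strongest general existence results known to me for affine algebras are the following.

\begin{enumerate}
\item Suppose $A$ has a \emph{noetherian connected filtration}, that is, a nonnegative exhaustive filtration with $\gr A$ noetherian and $F_0A=k$. If $\gr A$ has a balanced dualizing complex, then $R_A$ exists (Van den Bergh \cite{VdB}). If $\gr A$ is PI, for example, then $R_A$ exists, it is Auslander, and $\Cdim=\GK$ (Yekutieli--Zhang \cite[Corollary 6.9]{YZ99}).
\item Suppose $A$ is a \emph{differential algebra of finite type}, that is, it has a nonnegative exhaustive filtration with $\gr A$ finite over an affine center. Then $R_A$ exists, it is Auslander, and $\Cdim=\GK$. Moreover $R_A$ is a perverse bimodule and its cohomology bimodules are differential. These are the main results of Yekutieli--Zhang \cite{YZ05}; see also \cite[\S18.5]{Ye}.
\end{enumerate}

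Result (2) is reduced to (1) by the ``Theorem on the Two Filtrations'' \cite[Theorem 0.1]{YZ05}, which produces a noetherian connected filtration. Yekutieli and Zhang had asked whether every affine noetherian PI algebra has such a filtration \cite[Question 6.16]{YZ99}, since it would then have a dualizing complex. Stafford and Zhang \cite{SZ} showed that
\[ S=\left\{\begin{pmatrix}f(x)&g(x)\\0&f(x^2)\end{pmatrix}: f,g\in k[x]\right\} \]
has none. They found a dualizing module for $S$ by direct computation, and asked about other rings that are finite over a commutative subring \cite[\S5]{SZ}. To my knowledge, the existence of any dualizing complex over a general affine noetherian PI algebra has remained open.

\subsection*{New results}
Call $A$ \emph{PI-filtered} if it has a nonnegative exhaustive filtration such that $\gr A$ is an affine noetherian PI algebra. The space $F_0A$ may be infinite dimensional.

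\begin{mainthm}\label{A}
Let $A$ be PI-filtered, and put $G=\gr A$.
\begin{enumerate}
\item $A$ has an Auslander rigid dualizing complex, namely
\[ R_A\cong A\otimes^{\mathrm L}_{A\e}\Hom_k(A,A). \]
\item $\Cdim M=\GK_G(\gr M)$ for every finite left or right module $M$ with a good filtration. If $A$ is itself PI, then $\Cdim M=\GK_AM$.
\item If $B$ is PI-filtered, then so is $A\otimes B$, and $R_{A\otimes B}\cong R_A\otimes R_B$. The complex $R_A$ is a perverse $A\e$-module: $\RHom_{A\e}(R_A,R_{A\e})$ has cohomology only in degree $0$.
\item Let $C$ be a commutative algebra, and let $C\to F_0A$ be a homomorphism whose image is central in $G$. Then each $H^iR_A$ is a differential $C$-bimodule: it has a bounded below exhaustive filtration by $C$-sub-bimodules with central factors.
\end{enumerate}
\end{mainthm}

The module structures in (1) are specified in Section \ref{s:crit}.

Every differential algebra of finite type is PI-filtered. So is every affine noetherian PI algebra, with the trivial filtration. The class is strictly larger than that of \cite{YZ05}, because no algebra mapping onto $S$ has a noetherian connected filtration. Examples are the prime PI algebra of \cite[Example 4.1]{SZ} and, in characteristic $0$, the non-PI algebra $S\otimes U(\mathfrak{sl}_2)$. Thus the Theorem on the Two Filtrations is false for PI-filtered algebras, and a different method is needed.

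Our method also gives two general permanence theorems. The first removes connectedness from the lifting of rigid dualizing complexes.

\begin{mainthm}\label{B}
Let $A$ have a nonnegative exhaustive filtration such that $G=\gr A$ is doubly noetherian and has a rigid dualizing complex. Then $A$ is doubly noetherian and has a rigid dualizing complex. If $R_G$ is Auslander, then so is $R_A$, and $\Cdim_AM=\Cdim_G(\gr M)$ for every module $M$ with a good filtration.
\end{mainthm}

A homomorphism $A\to B$ is \emph{finite} if $B$ is a finite $A$-module on both sides. No centralizing or normalizing condition is imposed.

\begin{mainthm}\label{C}
Let $A$ be doubly noetherian with a rigid dualizing complex, and let $A\to B$ be finite. Then $B$ has a rigid dualizing complex, and
\[ \RHom_B(M,R_B)\cong\RHom_A(M,R_A)\quad\text{in }\D(A\op) \]
for all finite $B$-modules $M$. If $R_A$ is Auslander, then so is $R_B$.
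\end{mainthm}

We also give an application to the Brown--Goodearl question. It was known for Hopf algebras \cite{WZ}, and for weak Hopf algebras finite over an affine center \cite{RWZ}.

\begin{maincor}\label{Dcor}
Every affine noetherian PI weak Hopf algebra has finite injective dimension on both sides.
\end{maincor}

One point is left open. For a general PI-filtered algebra I do not know whether $\GK_G(\gr M)=\GK_AM$. This does hold if $A$ is PI, by Theorem \ref{A}(2), and if $A$ is a differential algebra of finite type, by Theorem \ref{A}(2) and \cite[Corollary 0.2]{YZ05}.

\subsection*{Method and sources}
We show that $R_A$ exists if and only if every finite module has a dual for the pairing $\RHom_{A\e}(A,M\otimes N)$. Having a dual is preserved by extensions and by finite change of rings, and it lifts from $\gr M$ to $M$.

The definition of a dual is modelled on Spanier--Whitehead duality. The relation between this pairing and a given dualizing complex comes from the reduction formulas of Avramov, Iyengar, Lipman and Nayak \cite{AILN} and their noncommutative version by Shaul \cite{Sh}. For commutative algebras the formula in Theorem \ref{A}(1) is in \cite{ILN}, and Neeman \cite{Ne18} asked whether such a formula works noncommutatively. The complexes called small below come from work of J{\o}rgensen \cite{Jo} and Neeman \cite{Ne08}. The spectral sequence argument in Section \ref{s:filt} follows Bj\"ork \cite{Bj}.

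\section{Dualizable modules}\label{s:dual}

In this section and the next, $A$ is doubly noetherian. Fix a resolution $P\to A$ by finite free $A\e$-modules in degrees $\le0$. Objects of $\Dbf$ are represented by bounded complexes unless we name a resolution. The usual Koszul signs are suppressed. Every statement has a left--right mirror image, which we use freely.

For a complex $M$ of left modules and a complex $N$ of right modules, put
\[ \pair{M,N}=\pair{M,N}_A=\RHom_{A\e}(A,M\otimes N)=\Hom_{A\e}(P,M\otimes N). \]
Thus $H^0\pair{M,N}=\Hom_{\D(A\e)}(A,M\otimes N)$.

\begin{dfn}
Let $M\in\Dbf(A)$ and $N\in\Dbf(A\op)$. A class $u\in H^0\pair{M,N}$ is \emph{right universal} if
\begin{equation}\label{univ}
\Hom_{\D(A\op)}(N,N')\to H^0\pair{M,N'},\qquad g\mapsto(1\otimes g)u,
\end{equation}
is bijective for all $N'\in\D^+(A\op)$. It is \emph{left universal} if
\[ \Hom_{\D(A)}(M,M')\to H^0\pair{M',N},\qquad f\mapsto(f\otimes1)u, \]
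is bijective for all $M'\in\D^+(A)$. It is \emph{perfect} if both conditions hold. In that case $M$ and $N$ are called \emph{dualizable}, and each is a \emph{dual} of the other.
\end{dfn}

By Yoneda's lemma, two right universal classes for the same $M$ differ by an isomorphism of the objects $N$. So duals are unique up to isomorphism, and
\begin{equation}\label{yon}
\text{if $M$ is dualizable, every right universal class for $M$ is perfect.}
\end{equation}

Write $(-)^\vee$ for $\Hom_A(-,A)$ or $\Hom_{A\op}(-,A)$, applied to complexes without deriving. For a bounded complex $M$ put
\[ K(M)=\Hom_{A\e}(P,M\otimes A). \]
Left multiplication on the factor $A$ makes this a bounded below complex of free left modules, usually of infinite rank. For bounded below $N'$ we have
\begin{equation}\label{tens}
N'\otimes_AK(M)=\Hom_{A\e}(P,M\otimes N').
\end{equation}
Let $Q$ be a bounded above complex of finite free right modules. Chain maps $u:P\to M\otimes Q$ correspond bijectively to chain maps
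\[ \beta_u:Q^\vee\to K(M),\qquad \lambda\mapsto(1\otimes\lambda)u. \]

A module $\Hom_k(A,V)$, with $V$ a vector space, is called \emph{cofree}. Cofree modules are injective, and every module embeds in one. We use the following standard principle.

\begin{itemize}
\item[(W)] Suppose two cohomological functors on $\D^+(A\op)$ vanish on $\D^{\ge c}$ for some $c$. A morphism between them that is bijective on all shifts of cofree modules is an isomorphism.
\end{itemize}

Indeed, resolve an object by a bounded below complex of cofree modules. A sufficiently high brutal truncation changes the value of neither functor, and the five lemma applies to the resulting bounded complex.

\begin{lem}\label{test}
Let $M\in\Dbf(A)$ and $N\in\Dbf(A\op)$. Let $Q\to N$ be a bounded above resolution by finite free modules, and represent $u\in H^0\pair{M,N}$ by a chain map $P\to M\otimes Q$. The following are equivalent.
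\begin{enumerate}
\item[(a)] $u$ is right universal.
\item[(b)] The map \eqref{univ} is bijective for all shifts $N'$ of finite modules.
\item[(c)] $\beta_u$ is a homotopy equivalence.
\item[(d)] The map \eqref{univ} is bijective for all shifts $N'$ of cofree modules.
\end{enumerate}
\end{lem}

\begin{proof}
For a right module $L$, the map \eqref{univ} with $N'=L[n]$ is $H^n(L\otimes_A\beta_u)$, by \eqref{tens}. So (c) implies (d). By (W), (d) implies (a), and clearly (a) implies (b).

Assume (b), and let $W$ be the cone of $\beta_u$. It is a complex of free modules, and $L\otimes_AW$ is acyclic for every finite $L$. Hence $W$ is acyclic and its cycle modules $Z^i$ are flat. With $Z=\bigoplus Z^i$ we get an exact sequence
\[ 0\to Z\to\textstyle\bigoplus W^i\to Z\to0. \]
Benson and Goodearl \cite[Theorem 2.5]{BG} proved that a flat module $Z$ in such a sequence, with projective middle term, is projective. So $W$ is contractible, which is (c).
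\end{proof}

\begin{lem}\label{cone}
The dualizable objects of $\Dbf(A)$ are closed under shifts and cones, and hence under extensions.
\end{lem}

\begin{proof}
For shifts use $M[1]\otimes N[-1]\cong M\otimes N$.

Let $u_i\in H^0\pair{M_i,N_i}$ be perfect for $i=1,2$, and let $f:M_1\to M_2$ be a morphism. Since $u_2$ is right universal, there is $g:N_2\to N_1$ with
\begin{equation}\label{fg}
(f\otimes1)u_1=(1\otimes g)u_2.
\end{equation}
After changing representatives and adding contractible complexes, we may assume that there are exact sequences of bounded complexes
\[ 0\to M_1\xrightarrow{f}M_2\xrightarrow{\pi}M_3\to0,\qquad 0\to N_3\to N_2\xrightarrow{g}N_1\to0. \]
Represent $u_1,u_2$ by chain maps on $P$. The two sides of \eqref{fg} differ by $dh+hd$ for some homotopy $h$. Lift $h$ through the surjection $1\otimes g$ and use the lift to modify $u_2$. Then \eqref{fg} is an equality of chain maps. Consequently $u_3=(\pi\otimes1)u_2$ takes values in $M_3\otimes N_3$.

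For a cofree right module $J$, the maps $u_i$ give a commutative diagram
\[ \begin{CD}
\Hom_{A\op}(N_1,J)@>>>\Hom_{A\op}(N_2,J)@>>>\Hom_{A\op}(N_3,J)\\
@VVV@VVV@VVV\\
\pair{M_1,J}@>>>\pair{M_2,J}@>>>\pair{M_3,J}
\end{CD} \]
whose rows are short exact sequences of complexes. The first two vertical maps are quasi-isomorphisms, so the third is too. By Lemma \ref{test}, $u_3$ is right universal.

For a cofree left module $J$, the maps $\Hom_A(M_i,J)\to\pair{J,N_i}$, taken in the order $i=3,2,1$, form a diagram of the same kind. So $u_3$ is also left universal.
\end{proof}

\section{The existence criterion}\label{s:crit}

For a bounded complex $M$ of left modules define
\[ \Delta M=K(M)^\vee=P\otimes_{A\e}\Hom_k(M,A). \]
The tensor product uses the bimodule structure $(afa')(m)=af(a'm)$. The right $A$-action on $\Delta M$ is right multiplication on the values of $f$. The second description shows that $\Delta$ preserves quasi-isomorphisms. If $M$ is a module, $\Delta M$ lies in degrees $\le0$.

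The functor $\Delta$ is $k$-linear on complexes, so it takes complexes of bimodules to complexes of bimodules. In particular $\Delta A$ is a complex of bimodules. This is the complex $A\otimes^{\mathrm L}_{A\e}\Hom_k(A,A)$ of Theorem \ref{A}.

For bounded below $N$, evaluation gives a chain map, natural in $M$ and $N$,
\begin{equation}\label{theta}
\theta:\pair{M,N}=N\otimes_AK(M)\to\Hom_{A\op}(\Delta M,N).
\end{equation}
Explicitly, if $w(p)=\sum m_j\otimes n_j$, then $\theta(w)(p\otimes f)=\sum n_jf(m_j)$. We denote the mirror images of $\Delta,\theta$ by $\Delta',\theta'$.

Call a complex $K$ \emph{small} if it is homotopy equivalent to a bounded below complex of finite free modules. If $K$ is small, then $K^\vee$ is homotopically projective. Moreover the evaluation maps
\[ K\to K^{\vee\vee},\qquad N\otimes_AK\to\Hom_{A\op}(K^\vee,N)\quad(N\text{ bounded below}) \]
are homotopy equivalences. Indeed, these assertions are invariant under homotopy equivalence, and they are clear for bounded below complexes of finite free modules.

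\begin{thm}\label{crit}
A doubly noetherian algebra $A$ has a rigid dualizing complex if and only if all finite left modules and all finite right modules are dualizable. In that case $R_A\cong\Delta A$, and the dual of $M\in\Dbf(A)$ is $\RHom_A(M,R_A)$.
\end{thm}

\begin{proof}
\emph{Necessity.} Let $R$ be a rigid dualizing complex. For $X\in\Dbf(A)$ and $Y\in\Dbf(A\op)$ write $X^\dagger=\RHom_A(X,R)$ and $Y^\dagger=\RHom_{A\op}(Y,R)$. Resolving $X$ and $Y$ by finite free modules gives
\[ Y^\dagger\otimes X^\dagger\cong\RHom_{A\e}(X\otimes Y,R\otimes R), \]
where $\RHom$ uses the inner structure and retains the outer one. Interchanging two $\RHom$ functors and using rigidity, we get
\begin{align*}
\pair{Y^\dagger,X^\dagger}
&\cong\RHom_{A\e}\bigl(X\otimes Y,\RHom_{A\e}(A,R\otimes R)\bigr)\\
&\cong\RHom_{A\e}(X\otimes Y,R)\cong\RHom_{A\op}(Y,X^\dagger).
\end{align*}
Since $\dagger$ is a duality, we obtain bijections $H^0\pair{Y^\dagger,N}\cong\Hom(Y,N)$, natural in $Y,N\in\Dbf(A\op)$.

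Let $u\in H^0\pair{Y^\dagger,Y}$ correspond to the identity. By naturality, $(1\otimes g)u$ corresponds to $g$ for each $g:Y\to N$, and $(h^\dagger\otimes1)u$ corresponds to $h$ for each $h:Y'\to Y$. So $u$ satisfies Lemma \ref{test}(b) on both sides, and is perfect. Every object of $\Dbf(A)$ is isomorphic to some $Y^\dagger$. This proves necessity and the description of the dual.

\smallskip
\emph{Sufficiency.} By Lemma \ref{cone}, all objects of $\Dbf(A)$ and $\Dbf(A\op)$ are dualizable.

\emph{Step 1: $\Delta$ and $\Delta'$ are inverse dualities.} Let $M\in\Dbf(A)$. By Lemma \ref{test}(c), $K(M)$ is small and $\Delta M$ is isomorphic to the dual of $M$. In particular $\Delta M\in\Dbf(A\op)$. For $N\in\Dbf(A\op)$, the maps $\theta$ and $\theta'$ therefore give natural isomorphisms
\begin{equation}\label{adj}
\RHom_{A\op}(\Delta M,N)\cong\pair{M,N}\cong\RHom_A(\Delta'N,M).
\end{equation}
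These maps are natural on the level of complexes. So they respect any additional right $A$-action on $M$ and any additional left $A$-action on $N$.

Let $u_M\in H^0\pair{M,\Delta M}$ correspond to the identity of $\Delta M$. It is right universal by \eqref{adj} and Lemma \ref{test}, and so it is perfect by \eqref{yon}. Under the second isomorphism in \eqref{adj}, it corresponds to a morphism $\varepsilon_M:\Delta'\Delta M\to M$, natural in $M$. Left universality of $u_M$ says that composition with $\varepsilon_M$ gives a bijection
\[ \Hom(M,M')\to\Hom(\Delta'\Delta M,M') \]
for every $M'\in\Dbf(A)$. Thus $\varepsilon_M$ is an isomorphism. By symmetry there is also a natural isomorphism $\Delta\Delta'N\cong N$.

\emph{Step 2: rigidity.} Let $R$ and $R'$ be bounded complexes of bimodules quasi-isomorphic to $\Delta A$ and $\Delta'A$, obtained by truncation. Then $R\in\Dbf(A\op)$ and $R'\in\Dbf(A)$.

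By Step 1, the complex of bimodules $\Delta R'$ has cohomology only in degree $0$, and $H^0\Delta R'\cong A$ as right modules. This isomorphism is natural for endomorphisms of the right module $A$, that is, for left multiplications. So it is an isomorphism of bimodules. Hence $\Delta R'\cong A$ in $\D(A\e)$, and likewise $\Delta'R\cong A$.

Now take $M=R'$ and $N=R$ in \eqref{adj}. We obtain isomorphisms
\[ R\cong\RHom_{A\e}(A,R'\otimes R)\cong R'\quad\text{in }\D(A\e). \]
Therefore $R$ has finite cohomology on both sides and satisfies the rigidity condition.

\emph{Step 3: $R$ is dualizing.} For $M\in\Dbf(A)$, Step 1 and \eqref{adj} give
\begin{align*}
\RHom_A(M,R')&\cong\RHom_A(\Delta'\Delta M,R')\\
&\cong\RHom_{A\op}(\Delta R',\Delta M)\cong\Delta M.
\end{align*}
So $\Ext^i_A(M,R')=0$ for all finite modules $M$ and all $i>0$. By Baer's criterion, the bounded complex $R'$ has finite injective dimension over $A$.

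Taking $M=R'$ shows that $\RHom_A(R',R')$ has cohomology only in degree $0$. The canonical map $A\to\Hom_{\D(A)}(R',R')$ is the map induced by the duality $\Delta'$ on endomorphisms of the right module $A$, so it is bijective. The conditions over $A\op$ follow by symmetry, since $R\cong R'$.
\end{proof}

\section{Finite homomorphisms}

Let $\varphi:A\to B$ be finite, with $A$ doubly noetherian. Then $A\e\to B\e$ is finite, so $B$ is doubly noetherian too. A class $u:B\to M\otimes N$ in $\D(B\e)$ restricts to a class $u\varphi:A\to M\otimes N$ in $\D(A\e)$.

\begin{lem}\label{res}
Let $M\in\Dbf(B)$ and $N\in\Dbf(B\op)$.
\begin{enumerate}
\item For every vector space $V$ and every $n$, restriction gives a bijection
\[ H^n\pair{M,\Hom_k(B,V)}_B\to H^n\pair{M,\Hom_k(A,V)}_A. \]
\item A class $u\in H^0\pair{M,N}_B$ is right universal over $B$ if and only if $u\varphi$ is right universal over $A$. The same holds for left universal classes and for perfect classes.
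\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $X=M\otimes\Hom_k(A,V)$, a bounded complex of $(B,A)$-bimodules. As right $A$-modules its terms are direct sums of injectives, and so are injective. Since $B$ is a finite right $A$-module,
\[ \RHom_{A\op}(B,X)=\Hom_{A\op}(B,X)=M\otimes\Hom_k(B,V). \]
The map in (1) is now the composite of the adjunction bijections
\begin{align*}
\Hom_{\D(B\e)}\bigl(B,\RHom_{A\op}(B,X)[n]\bigr)
&\cong\Hom_{\D(B\otimes A\op)}(B,X[n])\\
&\cong\Hom_{\D(A\e)}(A,X[n]).
\end{align*}
The second of these uses $B=B\otimes_A^{\mathrm L}A$.

(2) Restriction also gives a bijection
\[ \Ext^n_{B\op}(N,\Hom_k(B,V))\to\Ext^n_{A\op}(N,\Hom_k(A,V)), \]
because both sides equal $\Hom_k(H^{-n}N,V)$. This bijection and the one in (1) identify the maps \eqref{univ} for $u$ and $u\varphi$ on shifts of cofree modules. Apply Lemma \ref{test}(d) and its mirror image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
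Let $M$ be a finite left $B$-module. Lift $\varphi$ to a map $\gamma:P_A\to P_B$ of the chosen bimodule resolutions. Consider the right $A$-linear chain map
\[ c:\Delta_AM\to\Delta_BM,\qquad p\otimes f\mapsto\gamma(p)\otimes\varphi f. \]

We claim that $c$ is a quasi-isomorphism. The $(A,B)$-bimodule $Y=\Hom_k(M,A)$ is, as a left module, a product of copies of $A$. So it is flat over the noetherian ring $A$, and $B\otimes_AY=\Hom_k(M,B)$. Thus $c$ is obtained by applying $-\otimes_{A\otimes B\op}Y$ to
\[ B\otimes_AP_A\to P_B. \]
This is a map between two resolutions of the $(B,A)$-bimodule $B$, lifting the identity. The terms of the first are free. The terms of the second are sums of copies of $B\otimes B$, and
\[ \Tor_i^{A\otimes B\op}(B\otimes B,Y)=\Tor_i^A(B,Y)=0\qquad(i>0). \]
This proves the claim. In particular $\Delta_BM\in\Dbf(B\op)$.

By the explicit formula for \eqref{theta}, the square
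\[ \begin{CD}
\pair{M,\Hom_k(B,V)}_B@>{\theta_B}>>\Hom_k(\Delta_BM,V)\\
@VVV@VV{c^*}V\\
\pair{M,\Hom_k(A,V)}_A@>{\theta_A}>>\Hom_k(\Delta_AM,V)
\end{CD} \]
commutes. The vertical maps are quasi-isomorphisms, by Lemma \ref{res}(1) and the claim. So is $\theta_A$, because $M$ is dualizable over $A$. Hence $\theta_B$ is a quasi-isomorphism.

By (W), the map $H^0\pair{M,N'}_B\to\Hom_{\D(B\op)}(\Delta_BM,N')$ induced by $\theta_B$ is bijective for all $N'\in\D^+(B\op)$. So there is a right universal class $u\in H^0\pair{M,\Delta_BM}_B$. Its restriction $u\varphi$ is right universal by Lemma \ref{res}, and therefore perfect by \eqref{yon}. By Lemma \ref{res} again, $u$ is perfect.

The same argument applies to right modules, so $R_B$ exists by Theorem \ref{crit}. The dual of a finite $B$-module restricts to its dual over $A$, which is the asserted isomorphism. In particular $\Cdim_B=\Cdim_A$ on finite left and right $B$-modules. Since $B$-submodules are $A$-submodules, the Auslander property passes to $R_B$.
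\end{proof}

\section{Affine noetherian PI algebras}

We use three standard results.

\begin{itemize}
\item[(P1)] Let $B$ be a prime affine noetherian PI algebra. Inverting its nonzero central elements gives its quotient ring $\operatorname{Frac}B$. The \emph{trace ring} $T$, with $B\subset T\subset\operatorname{Frac}B$, is finite over its center, and this center is affine. As a $B$-module, $T$ is generated by finitely many central elements. Some nonzero ideal of $T$ is contained in $B$. See \cite[\S\S13.6, 13.9]{MR}.
\item[(P2)] If a ring is generated as a module over a subring by finitely many central elements, then its noetherian modules are noetherian over the subring (Formanek--Jategaonkar; see \cite[\S10.1]{MR}).
\item[(P3)] $\GK$ is exact on finite modules over a noetherian PI algebra \cite{Le}.
\end{itemize}

In (P1), every finite $T$-module $X$ satisfies
\begin{equation}\label{gk}
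\GK_BX=\GK_TX.
\end{equation}
To see this, write $T=\sum Bc_j$ with $c_j$ central and $c_1=1$. Choose a finite dimensional generating subspace $V\ni1$ of $B$ with $c_ic_j\in\sum_lVc_l$ for all $i,j$. Then $U=\sum Vc_j$ generates $T$, and $V^n\subset U^n\subset\sum_jV^{2n}c_j$. This gives \eqref{gk}.

\begin{lem}\label{dev}
Let $A$ be an affine noetherian PI algebra.
\begin{enumerate}
\item Every finite $A$-module has a finite filtration in which each factor is the restriction of a finite module over the trace ring of some prime factor ring $A/\mathfrak p$.
\item $A\otimes\Lambda$ is noetherian for every noetherian algebra $\Lambda$. In particular $A$ is doubly noetherian.
\end{enumerate}
\end{lem}

Part (2) is known (compare \cite[\S4]{ASZ}); we include the short proof.

\begin{proof}
(1) By the ascending chain condition, it is enough to find a nonzero submodule of the required kind in each nonzero finite module $M$. Choose a nonzero submodule $M_0$ whose annihilator $\mathfrak p$ is maximal among the annihilators of nonzero submodules. Then $\mathfrak p$ is prime, and every nonzero submodule of $M_0$ is faithful over $B=A/\mathfrak p$.

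It follows that each nonzero central element of $B$ acts injectively on $M_0$. So $M_0$ embeds in $(\operatorname{Frac}B)\otimes_BM_0$. Let $I\subset B$ be a nonzero ideal of the trace ring $T$. Then $IM_0$ is a nonzero submodule of $M_0$, and it is stable under $T$.

(2) Apply (1) to the left module $A$. Let $X$ be one of the factors, a finite module over the trace ring $T$ of $B=A/\mathfrak p$. By (P1) and the Hilbert basis theorem, $T\otimes\Lambda$ is noetherian. So $X\otimes\Lambda$ is noetherian over $T\otimes\Lambda$, and hence over $B\otimes\Lambda$ by (P2). Thus $A\otimes\Lambda$ is left noetherian. The other side is symmetric.
\end{proof}

\begin{thm}\label{PI}
Every affine noetherian PI algebra $A$ has an Auslander rigid dualizing complex, and $\Cdim M=\GK M$ for all finite left and right modules $M$.
\end{thm}

\begin{proof}
The theorem is known for algebras finite over an affine center \cite[Theorem 8.1]{YZ05}. In particular it holds for the trace ring $T$ of each prime factor ring of $A$.

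Let $X$ be a finite $T$-module. By Theorem \ref{crit} it is dualizable over $T$, with dual $\RHom_T(X,R_T)$. The map $A\to T$ is finite. So by Lemma \ref{res}, $X$ is dualizable over $A$, with the same dual. Lemmas \ref{dev} and \ref{cone} now show that every finite left $A$-module is dualizable. The same holds on the right. By Theorem \ref{crit}, $R_A$ exists.

By uniqueness of duals, $\Ext^q_A(X,R_A)\cong\Ext^q_T(X,R_T)$ as right $A$-modules. In view of \eqref{gk}, we get $\Cdim_AX=\GK_AX$, and the following statements hold for $M=X$:
\begin{align}
\Ext_A^{-i}(M,R_A)&=0\quad\text{for }i>\GK M,\label{van}\\
\GK\Ext_A^{-i}(M,R_A)&\le i\quad\text{for all }i.\label{bd}
\end{align}
By the long exact sequence and (P3), both statements pass to extensions. So they hold for all finite left modules, and symmetrically for all finite right modules.

If $L$ is a submodule of $\Ext^{-i}(M,R_A)$, then $\Cdim L\le\GK L\le i$ by \eqref{van} and \eqref{bd}. Thus $R_A$ is Auslander. Finally, $\Cdim$ and $\GK$ are both exact and they agree on the modules $X$. By Lemma \ref{dev} they agree on all finite modules.
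\end{proof}

\section{Lifting through a filtration}\label{s:filt}

We prove Theorem \ref{B}. All filtrations are increasing and exhaustive. A module filtration is \emph{discrete} if $F_a=0$ for $a\ll0$. It is \emph{good} if it is discrete and the associated graded module is finite. A \emph{filtered-free} module is a direct sum of shifted copies of the ring, with the degrees of the basis elements bounded below. A \emph{filtered map} preserves every $F_a$. Tensor products and Hom complexes carry their usual filtrations.

We use the following standard facts; see \cite[\S\S1.6, 7.6]{MR}.

\begin{itemize}
\item[(F1)] Let $f$ be a filtered map of complexes whose terms are discrete. If $\gr f$ is surjective, bijective, or a quasi-isomorphism, then so are $f$ and all $F_af$.
\item[(F2)] A nonnegatively filtered ring with noetherian associated graded ring is noetherian. Its finite modules have good filtrations, and these induce good filtrations on subquotients. A module with a good filtration has a resolution by finite filtered-free modules that remains exact after applying $\gr$.
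\end{itemize}

Since $\gr(A\e)=G\e$, the algebra $A$ is doubly noetherian. Choose $P\to A$ as in (F2), and use $\gr P\to G$ as the bimodule resolution of $G$.

Let $M$ be a left $A$-module with a good filtration. Put $K=K(M)$. A $k$-basis of $M$ adapted to the filtration shows that each $K^p$ is filtered-free. Moreover $\bar K:=\gr K$ is the complex $K(\gr M)$ formed over $G$. By Theorem \ref{crit}, $\gr M$ is dualizable as an ungraded module. So $\bar K$ is small as an ungraded complex, and $\bar K^\vee$ has bounded, finite cohomology.

\subsection*{Step 1: homogeneous functionals}
Let $\bar E\subset\bar K^\vee$ be the subcomplex of finite sums of homogeneous functionals. We claim that this inclusion is a quasi-isomorphism.

Since $\bar K$ is small, we can write $1_{\bar K}=\phi+dh+hd$, where each $\phi^p$ has image in a summand of $\bar K^p$ spanned by finitely many homogeneous basis elements. For a $G$-linear map $f$ of graded modules, let $f_0$ send a homogeneous element $x$ to the component of $f(x)$ of degree $\deg x$. Then $f_0$ is $G$-linear of degree zero, and
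\[ 1_{\bar K}=\phi_0+dh_0+h_0d. \]
The image of $\phi_0^p$ lies in the same finite summand. On that summand every functional is a finite sum of homogeneous ones. So $\lambda\phi_0\in\bar E$ for every $\lambda\in\bar K^\vee$. Composition with $h_0$ preserves $\bar E$, and therefore contracts $\bar K^\vee/\bar E$. This proves the claim.

\subsection*{Step 2: a finite filtered model}
Define $E=\bigcup_aF_aE\subset K^\vee$ by
\[ F_aE^{-p}=\{\lambda\in (K^p)^\vee:\lambda(F_nK^p)\subset F_{n+a}A\text{ for all }n\}. \]
This is a complex of filtered right modules. If $K^p$ has basis elements of degrees $d_j$, then $F_aE^{-p}=\prod_jF_{a+d_j}A$. It follows that $\gr E=\bar E$. It also follows that the filtration is complete, meaning that $F_aE=\varprojlim_{b<a}F_aE/F_bE$.

We construct a complex $Q$ of finite filtered-free right modules in degrees $\le0$, and a filtered chain map $Q\to E$ such that $\gr Q\to\bar E$ is a quasi-isomorphism. Suppose $Q^{>n}\to E$ has been constructed, and its cone $Z$ satisfies $H^i(\gr Z)=0$ for $i>n$. For $n=0$ we start with $Q^{>0}=0$. By Step 1, the module $H^n(\gr Z)$ is finite. Choose finitely many homogeneous cocycles that generate it.

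Each of these lifts to a cocycle of $Z$. Indeed, let $z\in F_aZ^n$ be any lift, so that $dz\in F_bZ^{n+1}$ with $b<a$. Since $H^{n+1}(\gr Z)=0$, we can change $z$ by an element of $F_bZ^n$ to arrange that $dz\in F_{b-1}Z^{n+1}$. By completeness, repeating this gives a sequence converging to a cocycle with the same symbol.

The lifted cocycles define a filtered map from a finite filtered-free module $Q^n$ to $Z^n=E^n\oplus Q^{n+1}$. This extends both the complex and its map to $E$. The associated graded complex of the new cone is exact in degrees $\ge n$, so the induction continues.

\subsection*{Step 3: a right universal class}
Let $\alpha:K\to Q^\vee$ be the transpose of $Q\to K^\vee$. It is a filtered map. The map $\gr Q\to\bar K^\vee$ is a quasi-isomorphism of homotopically projective complexes, so it is a homotopy equivalence. Since $\bar K$ is small, the composite
\[ \gr\alpha:\bar K\to\bar K^{\vee\vee}\to(\gr Q)^\vee \]
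is a homotopy equivalence too.

Let $W$ be the cone of $\alpha$. Then $\gr W$ is contractible. Taking degree zero components as in Step 1 gives a contraction that preserves the grading. Lift it to a filtered map $s$ on the filtered-free complex $W$. The chain map $ds+sd$ induces the identity on $\gr W$, so it is a filtered automorphism by (F1). Hence $W$ has a filtered contraction, and
\begin{equation}\label{alpha}
\alpha:K\to Q^\vee\ \text{ is a filtered homotopy equivalence.}
\end{equation}
A filtered homotopy inverse has the form $\beta_u$ for a filtered chain map $u:P\to M\otimes Q$. Both $\beta_u$ and $\gr\beta_u=\beta_{\gr u}$ are homotopy equivalences.

Choose $m$ with $H^i(\gr Q)=0$ for all $i\le m$, and put
\[ N=(0\to Q^m/dQ^{m-1}\to Q^{m+1}\to\cdots), \]
with the quotient filtration. In degree $m$ the inclusions
\[ \im(\gr d)\subset\gr(\im d)\subset\gr(\ker d)\subset\ker(\gr d) \]
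are equalities. So $\gr N$ is the corresponding truncation of $\gr Q$. Thus $\gr Q\to\gr N$ is a quasi-isomorphism, and so is $Q\to N$ by (F1).

Regard $u$ as a map $P\to M\otimes N$. By Lemma \ref{test}(c), both $u$ and $\gr u$ are right universal. Since $\gr M$ is dualizable, $\gr u$ is perfect by \eqref{yon}.

\subsection*{Step 4: the class is perfect}
Choose a resolution $L\to M$ as in (F2). By (F1), each map $F_a(L\otimes N)\to F_a(M\otimes N)$ is a surjective quasi-isomorphism. So $u$ lifts, by descending induction on the terms of $P$, to a filtered chain map $v:P\to L\otimes N$.

Let $M'$ be a finite left module, and give it a good filtration. Then
\[ \Hom_A(L,M')\to\Hom_{A\e}(P,M'\otimes N),\qquad f\mapsto(f\otimes1)v, \]
is a filtered map of complexes with discrete terms. Its associated graded map is the analogous map for $\gr v$ and $\gr M'$. That map is a quasi-isomorphism, since $\gr u$ is left universal. By (F1) and the mirror image of Lemma \ref{test}(b), $u$ is left universal.

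So every finite left $A$-module is dualizable. The same holds on the right, and $R_A$ exists by Theorem \ref{crit}.

\subsection*{Step 5: the Auslander property and dimension}
We have shown that $N$ is the dual of $M$ and that $\gr N$ is the dual of $\gr M$. Hence
\[ H^{-i}N\cong\Ext_A^{-i}(M,R_A),\qquad H^{-i}(\gr N)\cong\Ext_G^{-i}(\gr M,R_G). \]
The spectral sequence of the filtered complex $N$ consists of $G$-modules $\mathcal E_r^n$ and $G$-linear differentials $\mathcal E_r^n\to\mathcal E_r^{n+1}$, with
\[ \mathcal E_1^n=H^n(\gr N),\qquad \mathcal E_\infty^n=\gr H^nN. \]
It stabilizes after finitely many pages, because its boundary modules form an ascending chain in the noetherian module $\gr N$. In particular $\gr H^nN$ is a subquotient of $H^n(\gr N)$. Therefore
\begin{equation}\label{ineq}
\Cdim_AM\le\Cdim_G(\gr M),
\end{equation}
and the same inequality holds for right modules.

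Now assume that $R_G$ is Auslander. Give a submodule $X\subset H^{-i}N$ the induced good filtration. Then $\gr X$ is a subquotient of $\Ext_G^{-i}(\gr M,R_G)$. By \eqref{ineq}, $\Cdim_AX\le\Cdim_G(\gr X)\le i$. Together with the mirror argument, this shows that $R_A$ is Auslander.

Finally let $M\ne0$ and $\delta=\Cdim_G(\gr M)$. By biduality over $G$, the module $\gr M$ has a finite filtration whose factors are subquotients of the modules
\[ \Ext^{-i}_{G\op}(\mathcal E_1^{-i},R_G),\qquad i\le\delta. \]
Those with $i<\delta$ have dimension less than $\delta$. So the one with $i=\delta$ is nonzero, and therefore $\Cdim_G\mathcal E_1^{-\delta}=\delta$.

On every page, $\mathcal E_r^{-\delta-1}=0$ and $\Cdim_G\mathcal E_r^{-\delta+1}\le\delta-1$. By exactness of $\Cdim_G$ and induction on $r$, every $\mathcal E_r^{-\delta}$ has dimension $\delta$. Thus $H^{-\delta}N\ne0$, and equality holds in \eqref{ineq}. This proves Theorem \ref{B}. \qed

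\section{Proofs of Theorem \ref{A} and Corollary \ref{Dcor}}

\begin{proof}[Proof of Theorem \ref{A}]
(1), (2). By Lemma \ref{dev} and Theorem \ref{PI}, $G$ is doubly noetherian and has an Auslander rigid dualizing complex with $\Cdim_G=\GK_G$. Apply Theorem \ref{B}. The formula for $R_A$ is part of Theorem \ref{crit}. The algebra $A$ is affine and noetherian because $G$ is. So if $A$ is PI, Theorem \ref{PI} applies to $A$ itself.

(3) The algebra $\gr(A\otimes B)=\gr A\otimes\gr B$ is affine. It is noetherian by Lemma \ref{dev}(2), and it is PI by Regev's theorem that tensor products of PI algebras are PI \cite{Re}. So $A\otimes B$ is PI-filtered.

Using the bimodule resolution $P_A\otimes P_B$, we have $K(A\otimes B)=K(A)\otimes K(B)$, each complex being formed over the indicated algebra. The natural map
\[ K(A)^\vee\otimes K(B)^\vee\to\bigl(K(A)\otimes K(B)\bigr)^\vee \]
is a map of complexes of bimodules. It is a quasi-isomorphism because $K(A)$ and $K(B)$ are small. By Theorem \ref{crit}, $R_A\otimes R_B\cong R_{A\otimes B}$.

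Perversity now follows as in \cite[\S8]{YZ05}. The complex $R_{A\op}$ is $R_A$ with its sides interchanged. The left and right $A\e$-actions on $R_{A\e}\cong R_A\otimes R_{A\op}$ are thus the outer and inner actions on $R_A\otimes R_A$. So rigidity says that $R_A\cong\RHom_{A\e}(A,R_{A\e})$. By biduality,
\[ \RHom_{(A\e)\op}(R_A,R_{A\e})\cong A. \]
The flip identifies $(A\e)\op$ with $A\e$, and by uniqueness it identifies their rigid dualizing complexes. This proves (3).

(4) Take $M=A$ in Section \ref{s:filt}. By functoriality, $E$ is a complex of filtered $A$-bimodules. By \eqref{alpha}, $Q\to E$ is a filtered homotopy equivalence of complexes of right modules, and $E\subset K^\vee=\Delta A$ is a quasi-isomorphism. Hence $H^iR_A\cong H^iE$ carries a bounded below exhaustive bimodule filtration.

The $G$-bimodule $\gr H^iE$ is a subquotient of $H^i\bar E$, and $H^i\bar E\cong H^iR_G$ by Step 1 of Section \ref{s:filt}. The cohomology bimodules of a rigid dualizing complex are central over the center of the algebra \cite[Corollary 3.6]{YZ99}. So $\gr H^iE$ is a central $C$-bimodule.
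\end{proof}

\begin{proof}[Proof of Corollary \ref{Dcor}]
Let $A$ be an affine noetherian PI weak Hopf algebra. We follow the strategy of \cite{RWZ}. The categories of left and of right $A$-modules each have a biexact monoidal product $\odot$, in which the linear dual $V^*$ of a finite dimensional module $V$ is a left dual of $V$ \cite[Theorem 0.3(2) and its proof]{RWZ}.

Thus $-\odot V$ is left adjoint to the exact functor $-\odot V^*$, and so it preserves projectives. Writing $\mathbf 1$ for the unit object, we get a natural isomorphism
\[ \Ext^i_A(V,A)\cong\Ext_A^i(\mathbf 1,A\odot V^*). \]
The functor $V\mapsto A\odot V^*$ is exact and has projective values. It therefore takes short exact sequences to split ones. So each $\Ext^i_A(-,A)$ is exact on finite dimensional modules.

By Theorem \ref{PI} and \eqref{bd}, the functor $V\mapsto V^\dagger=\RHom_A(V,R_A)$ restricts to an exact duality between finite dimensional left and right modules. Also
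\[ \Ext_A^i(V,A)\cong\Ext^i_{A\op}(R_A,V^\dagger). \]
So $\Ext^i_{A\op}(R_A,-)$ is exact on finite dimensional right modules.

The injective hull $J$ of $V^\dagger$ is a directed union of finite dimensional modules. Indeed, simple $A$-modules are finite dimensional \cite[13.10.3]{MR}, and over a noetherian PI ring a finite essential extension of a module of finite length has finite length (Jategaonkar; see \cite[Chapter 9]{GW}). Since $\Ext^i_{A\op}(R_A,-)$ commutes with directed unions, we obtain an injection
\[ \Ext^i_A(V,A)\hookrightarrow\Ext^i_{A\op}(R_A,J)=\Hom_{A\op}(H^{-i}R_A,J). \]
The right side vanishes for $i>\GK A$, by \eqref{van}.

Over a noetherian PI algebra of finite Krull dimension, the vanishing of $\Ext^i_A(V,A)$ for all simple $V$ and all $i>w$ implies that ${}_AA$ has injective dimension at most $w$ \cite[Lemma 2.4(2)]{RWZ}. An affine noetherian PI algebra has finite Krull and Gelfand--Kirillov dimensions. So ${}_AA$ has injective dimension at most $\GK A<\infty$. The argument for $A_A$ is the same.
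\end{proof}

\end{document}
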